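\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HA}{\mathrm{HA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\JT}{\mathrm{JT}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LLPO}[1]{\Sigma^0_{#1}\mbox{-}\mathrm{LLPO}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\leT}{\leq_T}
\newcommand{\jump}[1]{\emptyset^{(#1)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ramsey's Theorem for Tuples and Arithmetical Colorings in the Hierarchy of Sub-Classical Principles}
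\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strength over Heyting Arithmetic of Ramsey's Theorem for every exponent $r$, any number of colors, and colorings at every level of the arithmetical hierarchy. Let $m=n+r$. For $\Delta^0_{n+1}$ colorings the theorem is equivalent to the Lesser Limited Principle of Omniscience for $\Sigma^0_{m+1}$ formulas. For $\Sigma^0_{n+1}$ colorings it is equivalent to Excluded Middle for $\Sigma^0_{m+1}$ formulas. If $r\geq2$ and the homogeneous set must have the least possible complexity, $\Pi^0_m$, both versions become equivalent to Excluded Middle for $\Sigma^0_{m+2}$ formulas. Berardi and Steila obtained the first equivalence for $r=2$, $n=0$. Our results prove their conjecture on larger exponents and correct the one on more complex colorings. We also show that finding, or just bounding, a $\Pi^0_r$ index of an infinite homogeneous set for a recursive coloring requires exactly $r+2$ Turing jumps.
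\end{abstract}

\section{Introduction}

Bishop's principles of omniscience \cite{Bishop} measure how far a theorem is from being constructive. Akama, Berardi, Hayashi and Kohlenbach \cite{ABHK} arranged their arithmetical forms in a hierarchy over Heyting Arithmetic ($\HA$). Write $\EM_j$ for Excluded Middle for $\Sigma^0_j$ formulas, and $\LLPO{j}$ for the Lesser Limited Principle of Omniscience at the same level. Then
\begin{equation}\label{chain}
\dots\implies\EM_{j+1}\implies\LLPO{j+1}\implies\EM_j\implies\dots
\end{equation}
and none of these implications reverses.

\emph{Ramsey's Theorem} $\RT^r_k$ \cite{Ramsey} says that whenever the $r$-tuples of natural numbers are colored in $k$ colors, some infinite set is homogeneous: all its $r$-tuples have the same color. Jockusch \cite{Jockusch} proved that a recursive coloring always has an infinite homogeneous $\Pi^0_r$ set, and that for $r\geq2$ it may have no such $\Sigma^0_r$ set.

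Berardi and Steila proved that $\RT^2_k$ for recursive colorings is equivalent over $\HA$ to $\LLPO{3}$, first for two colors \cite{BS14} and then for each fixed $k\geq 2$ \cite{BS17}. At the end of \cite{BS17} they conjecture that $\RT^r_k$ for recursive colorings is equivalent to $\LLPO{r+1}$, and that $\RT^2_k$ for $\Sigma^0_n$ colorings is equivalent to $\LLPO{n+3}$. They also remark that the proof of Jockusch's $\Pi^0_2$ bound appears to be purely classical. The following theorem settles the three points. In it $\JT$, for \emph{Jockusch's Theorem}, is the statement that there is an index of an infinite homogeneous $\Pi^0_m$ set. Precise definitions are in Section \ref{sec:def}.

\begin{theorem}\label{main}
Let $r\geq1$, $n\geq0$ and $m=n+r$. Let the number $k\geq2$ of colors be either fixed or universally quantified. Over $\HA$:
\begin{enumerate}
\item $\RT^r_k(\Delta^0_{n+1})$ is equivalent to $\LLPO{m+1}$;
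\item $\RT^r_k(\Sigma^0_{n+1})$ is equivalent to $\EM_{m+1}$;
\item if $r\geq2$, both $\JT^r_k(\Delta^0_{n+1})$ and $\JT^r_k(\Sigma^0_{n+1})$ are equivalent to $\EM_{m+2}$.
\end{enumerate}
\end{theorem}

Part 1 with $n=0$ is the first conjecture. Part 1 with $r=2$ shows that the second conjecture is true if $\Sigma^0_n$ is replaced by $\Delta^0_{n+1}$. As stated it is false for $n\geq1$, under both natural readings. Total colorings with a $\Sigma^0_n$ graph give $\LLPO{n+2}$, while colorings by a $\Sigma^0_n$ set and its complement give $\EM_{n+2}$. Both principles are strictly weaker than $\LLPO{n+3}$. By part 3, Jockusch's Theorem for recursive colorings of pairs is equivalent to $\EM_4$, three steps above Ramsey's Theorem in the chain \eqref{chain}.

Our upper bounds do not use the tree visits of \cite{BS17}. We build candidate homogeneous sets classically but uniformly, and move the construction to $\HA$ by a conservation theorem of Fujiwara and Kurahashi \cite{FK21,FK23}. Only the choice of the color is left over, and we pay for it separately. The classical construction adapts known methods: Jockusch's induction on the exponent \cite{Jockusch}, the low$_2$ cohesive sets of Jockusch and Stephan \cite{JSt} (see also \cite{CJS}), and the treatment of recursively enumerable colorings by Hummel and Jockusch \cite{HJ99,HJ01}. A counterpart of part 1 in the Weihrauch lattice is due to Brattka and Rakotoniaina \cite{BR}, who place $\RT^r_k$ between the $r$-th jumps of binary choice and of Weak K\"onig's Lemma.

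The main new construction is the lower bound in part 3. The closest earlier result was stated by Jockusch and proved by Igusa and Towsner \cite{IT}: no algorithm produces from a recursive coloring of pairs finitely many $\Pi^0_2$ sets, one of which is infinite and homogeneous. We nest infinitely many diagonalizations of their kind, so that every index of a homogeneous set bounds the least witness of a given $\Sigma^0_{m+2}$ formula. This also yields the exact Turing degree of the problem of finding such an index (Corollary \ref{cor:degree}).

The paper is organized as follows. Section \ref{sec:def} defines the schemata and explains how classical proofs are transferred. Section \ref{sec:uniform} contains the classical construction. Parts 1 and 2 of Theorem \ref{main} are proved in Section \ref{sec:equiv}, and part 3 in Section \ref{sec:least}.

\section{Ramsey Schemata and Sub-Classical Principles}\label{sec:def}

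The language of $\HA$ has a symbol for each primitive recursive function, and $\PA$ is $\HA$ with classical logic. The classes $\Sigma^0_j$, $\Pi^0_j$ consist of prenex formulas, possibly with parameters, and $P^\bot$ is the prenex dual of $P$. We identify formulas that are equivalent in $\HA$. Thus for $j\geq1$ both classes have universal formulas, and $\Sigma^0_j$ is closed under $\wedge$, $\vee$, $\exists$ and bounded $\forall$. For $P,Q\in\Sigma^0_j$ the principles in \eqref{chain} are
\begin{align*}
\EM_j:&\quad P\vee\neg P,\\
\LLPO{j+1}:&\quad \forall x,x'\,(P(x)\vee Q(x'))\to\forall x\,P(x)\vee\forall x\,Q(x).
\end{align*}
$\EM_0$ holds in $\HA$, and $\EM_j$ implies $P\vee P^\bot$ for $P\in\Sigma^0_j\cup\Pi^0_j$ \cite{ABHK}. Consequently, under $\EM_j$, a formula built from $\Sigma^0_j$ formulas by connectives and bounded quantifiers is decidable and equivalent to a $\Sigma^0_{j+1}$ formula.

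We write $[Y]^r$ for the set of increasing $r$-tuples from $Y$. Colorings come in families with a parameter $a$, which we often omit.

\begin{definition}
A \emph{$\Delta^0_{n+1}$ coloring} is given by a $\Sigma^0_{n+1}$ formula $G(a,u,i)$, read ``$u$ has color $i$'', under the hypothesis
\[\Col:\quad\forall u\in[\NN]^r\ \exists!\,i<k\ G(a,u,i).\]
A \emph{$\Sigma^0_{n+1}$ coloring} is given by a $\Sigma^0_{n+1}$ formula $P(a,u,j)$, and $\Col$ is then the true formula. Here ``$u$ has color $i$'' means
\[\forall j<i\ P(a,u,j)\ \wedge\ (i<k-1\to\neg P(a,u,i)).\]
In both cases, for a predicate $Y$, we let $\Hom(Y,i)$ be the formula
\[\forall x\,\exists y>x\ Y(y)\ \wedge\ \forall u\in[Y]^r\,(u\mbox{ has color }i).\]
\end{definition}

The $\Delta^0_1$ colorings are the recursive ones. A $\Sigma^0_{n+1}$ coloring in two colors is a $\Sigma^0_{n+1}$ set of tuples, which get color $1$, together with its complement. Under $\EM_n$, $\Col$ is a conjunction of $\Pi^0_{n+2}$ formulas. Under $\EM_{n+1}$, ``$u$ has color $i$'' is $\Sigma^0_{n+2}$.

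\begin{definition}
Let $\Gamma$ be $\Delta^0_{n+1}$ or $\Sigma^0_{n+1}$, and let $T$ be an extension of $\HA$. We say that \emph{$T$ proves $\RT^r_k(\Gamma)$} if for every family of $\Gamma$ colorings there is a formula $H$ such that
\[T\vdash\forall a\,\big(\Col\to\exists e\,\exists i<k\ \Hom(H(a,e,i,\cdot),i)\big).\]
Let $Y_e$ be the $e$-th set defined by a fixed universal $\Pi^0_m$ formula, where $m=n+r$. We say that \emph{$T$ proves $\JT^r_k(\Gamma)$} if we can always take $Y_e$ for $H(a,e,i,\cdot)$. In the versions $\RT^r_{<\infty}$ and $\JT^r_{<\infty}$, the number $k\geq2$ is universally quantified together with $a$. One of these statements is \emph{equivalent} to a principle if the same theories $T$ prove both.
\end{definition}

This covers the disjunctive schemata of \cite{BS17}. The variable $e$ absorbs finite disjunctions of candidate formulas, and a universal family subsumes all the others. Our upper bounds for $\RT$ do not need $e$. Our lower bounds put no restriction on $H$, and for $\Gamma=\Delta^0_1$ they use only primitive recursive colorings.

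Some implications are immediate. A $2$-coloring is a $k$-coloring, and $\JT$ implies $\RT$. For $k=2$ the $\Sigma^0_{n+1}$ statements imply the $\Delta^0_{n+1}$ ones, by taking $G(u,1)$ for $P(u,0)$. We may lower $n$ in $\RT$, and we may lower $r$ by ignoring the last entries of a tuple. In particular, it is enough to prove the upper bounds of Theorem \ref{main} for quantified $k$ and the lower bounds for $k=2$.

We use the following form of the conservation of $\PA$ over $\HA+\EM_j$. Free variables are allowed.

\begin{theorem}[{\cite[Theorem 6.14]{FK21}, \cite[Section 3]{FK23}}]\label{thm:cons}
Let $\Psi$ be a conjunction of prenex formulas and $\varphi\in\Pi^0_{j+2}$. If $\PA\vdash\Psi\to\varphi$, then $\HA+\EM_j\vdash\Psi\to\varphi$.
\end{theorem}

With $\LLPO{j+1}$ we can also transfer a bounded choice.

\begin{lemma}\label{lem:choice}
Let $j\geq1$, let $\Psi$ be a conjunction of prenex formulas, let $B\in\Pi^0_{j+1}$, and let $k$ be a variable. If $\PA$ proves $\Psi\to\exists i<k\,B(i)$, then so does $\HA+\LLPO{j+1}$.
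\end{lemma}
\begin{proof}
Write $B(i)$ as $\forall x\,S(i,x)$ with $S\in\Sigma^0_j$. Replacing $S(i,x)$ by $\forall x'\leq x\,S(i,x')$, we may assume that $S(i,x+1)$ implies $S(i,x)$. By Theorem \ref{thm:cons} and \eqref{chain}, our theory proves $\Psi\to\forall x\,\exists i<k\,S(i,x)$. It remains to show, by induction on $l$, that
\[\forall x\,\exists i<l\,S(i,x)\to\exists i<l\,\forall x\,S(i,x).\]
For $l=0$ the premise is false. Assume the premise for $l+1$. Applied to $\max(x,x')$, it gives $S(l,x)\vee\exists i<l\,S(i,x')$ for all $x,x'$. By $\LLPO{j+1}$, either $\forall x\,S(l,x)$ holds or the premise for $l$ holds.
\end{proof}

\section{Uniform candidates for homogeneous sets}\label{sec:uniform}

In this section we reason classically. For each fixed $r$ the arguments use only arithmetical comprehension and induction. So they take place in $\mathrm{ACA}_0$, and their arithmetical consequences are theorems of $\PA$ \cite[Section IX.1]{Simpson}.

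Call $f:[\NN]^r\to k$ \emph{$X$-semicomputable} if one of the relations $f(u)\geq i$ and $f(u)\leq i$ is recursively enumerable (r.e.) in $X$. An index for $f$ records which one. Such an $f$ is recursive in $X'$, and it is recursive in $X$ when both relations are r.e. By \emph{uniformly} we mean that the indices of all objects and reductions are primitive recursive functions of the indices of the data, and do not depend on $X$.

\begin{theorem}\label{thm:classical}
Let $r\geq1$ and let $f:[\NN]^r\to k$ be $X$-semicomputable.
\begin{enumerate}
\item Uniformly, there are a set $X^*$ with $(X^*)'\leT X^{(r)}$, an $X^*$-semicomputable $g:\NN\to k$, and sets $H_0,\dots,H_{k-1}\leT X^{(r)}$ such that $f$ has value $i$ on all of $[H_i]^r$, and $H_i$ is infinite whenever $g^{-1}(i)$ is. If $f$ is $X$-recursive, then $g$ is uniformly $X^*$-recursive.
\item If $r\geq2$, then $f$ has an infinite homogeneous set which is $\Pi^0_r$ in $X$.
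\end{enumerate}
\end{theorem}

Part 2 is due to Jockusch \cite{Jockusch} for recursive colorings and to Hummel and Jockusch \cite{HJ99,HJ01} for r.e.\ $2$-colorings. We prove both parts, since we need the uniformity, the case of $k$ colors, and provability in $\PA$.

\subsection{Proof of Theorem \ref{thm:classical}}

The Low Basis Theorem \cite{JSo} says that an infinite $Z$-recursive binary tree has a path $p$ with $(p\oplus Z)'\leT Z'$, uniformly. We use it to obtain a version of the cohesive set of \cite{JSt}.

\begin{lemma}\label{lem:coh}
Uniformly in $X$, there are a set $Q$ and a strictly increasing $\gamma:\NN\to\NN$ with $X'\leT Q$, $\gamma\leT Q$ and $Q'\leT X''$, such that for every $X$-r.e.\ set $W$ either $\gamma(y)\in W$ for almost all $y$, or $\gamma(y)\notin W$ for almost all $y$. The first alternative is a $\Pi^0_1(Q)$ property of the index of $W$.
\end{lemma}
\begin{proof}
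Let $(A_d,B_d)_{d\in\NN}$ be an effective list of the disjoint pairs of $X$-r.e.\ sets. The Low Basis Theorem gives sets $S_d\supseteq A_d$, disjoint from $B_d$, such that $L=X\oplus\bigoplus_dS_d$ satisfies $L'\leT X'$. For a binary string $\sigma$, let $R_\sigma$ be the set of those $y$ such that $y\in S_d\iff\sigma(d)=1$ for all $d<|\sigma|$. The strings $\sigma$ for which $R_\sigma$ has an element $\geq|\sigma|$ form an infinite $X'$-recursive tree. Take a path $p$ such that $Q=p\oplus X'$ satisfies $Q'\leT X''$, and put $R_j=R_{p\restriction j}$. These sets are infinite and decrease with $j$. Let $\gamma(j)$ be the least element of $R_j$ above $\gamma(0),\dots,\gamma(j-1)$.

\begin{claim}
If $W$ is $X$-r.e.\ and every $R_j\cap W$ is infinite, then $R_j\subseteq W$ for some $j$.
\end{claim}
Suppose not, and consider the $e$-th partial $X$-recursive function $\Phi_e$. Let $\alpha(y)$ be the stage at which $y$ enters $W$, and $\beta(y)$ the first stage by which $\Phi_e(0),\dots,\Phi_e(y)$ have all converged. Either may be $\infty$. From $e$ we compute $d$ with
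\[A_d=\{y\in W\mid\alpha(y)\leq\beta(y)\},\qquad B_d=\{y\mid\beta(y)<\alpha(y)\}.\]
If $\Phi_e$ is total, then $A_d\cup B_d=\NN$, so $S_d=A_d\subseteq W$. As $R_{d+1}\not\subseteq W$, we get $p(d)=0$. If $\Phi_e$ is not total, almost all elements of $W$ lie in $A_d\subseteq S_d$. As $R_{d+1}\cap W$ is infinite, we get $p(d)=1$. So $p$ decides totality relative to $X$. Hence $Q'\leT X''\leT Q$, which is impossible. This proves the Claim.

Thus the first alternative holds if every $R_j\cap W$ is infinite, and the second holds otherwise. Since $L'\leT Q$, the oracle $Q$ decides whether $R_j\cap W$ has an element above $x$. So the condition is $\Pi^0_1(Q)$.
\end{proof}

Let $f:[\NN]^{r+1}\to k$ be $X$-semicomputable. For $u\in[\NN]^r$ define
\[\partial f(u)=\lim_y f(\gamma(u),\gamma(y)),\]
where $\gamma$ acts on tuples entrywise. Suppose that $f\geq i$ is r.e.\ in $X$. By Lemma \ref{lem:coh}, applied to the sets $\{z\mid f(\gamma(u),z)\geq i\}$, the limit exists and $\partial f(u)\geq i$ is $\Pi^0_1(Q)$. The case of $f\leq i$ is symmetric. Hence, uniformly, $\partial f$ is $Q$-semicomputable, and it is $Q$-recursive if $f$ is $X$-recursive. Note also that $f\leT Q$.

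\begin{proof}[Proof of Theorem \ref{thm:classical}.1]
For $r=1$ take $X^*=X$, $g=f$ and $H_i=f^{-1}(i)$.

Let $f$ color $(r+1)$-tuples. Apply the induction hypothesis to $\partial f$ and $Q$, obtaining $X^*$, $g$ and sets $K_i$. Since $Q^{(r)}\leT X^{(r+1)}$, both $(X^*)'$ and the $K_i$ are recursive in $X^{(r+1)}$. Go through the elements $y$ of $K_i$ in increasing order. Put $\gamma(y)$ into $H_i$ if $f(v,\gamma(y))=i$ for all $r$-tuples $v$ of numbers already put into $H_i$. Then $H_i\leT X^{(r+1)}$, and $f$ has value $i$ on $[H_i]^{r+1}$.

Each $v\in[H_i]^r$ equals $\gamma(u)$ for some $u\in[K_i]^r$, so $f(v,\gamma(y))=\partial f(u)=i$ for almost all $y$. If $K_i$ were infinite and $H_i$ finite, all large $y\in K_i$ would therefore be accepted, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}.2]
We prove more: given $h\leT X'$ with $h(x)\geq x$, the homogeneous set can be chosen \emph{$h$-sparse}, meaning that $y>h(x)$ for any two of its elements $x<y$.

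Let $r=2$. By symmetry assume that $f\geq i$ is r.e.\ in $X$. With oracle $X'$ we maintain a list $(x_0,i_0),\dots,(x_{l-1},i_{l-1})$ of numbers with labels, initially empty. For $j\leq l$ consider the $X$-r.e.\ set
\[D_j=\{y\mid y>h(x_t)\mbox{ and }f(x_t,y)\geq i_t\mbox{ for all }t<j\}.\]
At step $s$ choose $N_s$ above $s$, above all earlier $N_{s'}$, and above $h(x)$ for all $x$ listed so far. If $D_l$ has an element $\geq N_s$, append the least one with label $k-1$. Otherwise take the least $j$ such that $D_{j+1}$ has no element $\geq N_s$. Then $i_j>0$, since for $i_j=0$ the sets $D_j$ and $D_{j+1}$ agree from $N_s$ on. Lower $i_j$ by one and delete all later entries.

Once the first $j$ entries have settled, the next one is appended if absent, is never deleted, and changes its label at most $k-1$ times. So the list converges to an infinite $h$-sparse sequence $(x_t,i_t)_{t\in\NN}$. Let $t<t'$. The number $x_{t'}$ was appended after the first $t+1$ entries had settled, so it lies in the final $D_{t+1}$, and $f(x_t,x_{t'})\geq i_t$. If $i_t<k-1$, let $s$ be the step at which this label was last lowered. No $y\geq N_s$ in $D_t$ has $f(x_t,y)>i_t$, and $x_{t'}$ is such a $y$. Hence $f(x_t,x_{t'})=i_t$ in all cases.

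Let $i$ be the largest final label that occurs infinitely often, and choose $t_0$ with $i_t\leq i$ for all $t\geq t_0$. The set $Y=\{x_t\mid t\geq t_0,\ i_t=i\}$ is infinite and homogeneous. A number $x\geq x_{t_0}$ is in $Y$ exactly when, after every step $s\geq x$, it is on the list with a label $\geq i$. So $Y$ is $\Pi^0_1(X')$, that is, $\Pi^0_2(X)$.

Now let $f$ color $(r+1)$-tuples, with $r\geq2$. Let $\tilde h(x)$ be the least $b\geq x$ such that for all $y>b$ we have $\gamma(y)>h(\gamma(x))$ and $f(\gamma(u),\gamma(y))=\partial f(u)$ for all $u\in[\{0,\dots,x\}]^r$. Then $\tilde h\leT Q'$. By the induction hypothesis, $\partial f$ has an infinite $\tilde h$-sparse homogeneous set $Y\in\Pi^0_r(Q)$. Its image under $\gamma$ is $h$-sparse and homogeneous for $f$, and it belongs to $\Pi^0_r(Q)=\Pi^0_{r-1}(Q')\subseteq\Pi^0_{r+1}(X)$.
\end{proof}

\section{Between omniscience and homogeneous sets}\label{sec:equiv}

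Fix $r\geq1$, $n\geq0$ and $m=n+r$. We begin with the upper bounds in parts 1 and 2 of Theorem \ref{main}.

\begin{theorem}\label{thm:upper}
$\HA+\LLPO{m+1}$ proves $\RT^r_{<\infty}(\Delta^0_{n+1})$, and $\HA+\EM_{m+1}$ proves $\RT^r_{<\infty}(\Sigma^0_{n+1})$. In both cases the homogeneous set is given by a $\Sigma^0_{m+1}$ formula which, assuming $\Col$, is provably decidable.
\end{theorem}
\begin{proof}
Argue first in $\PA$, assuming $\Col$. By Post's Theorem the coloring is recursive, respectively semicomputable, in $X=\jump{n}$, with an index computed from $a$ and $k$. Apply Theorem \ref{thm:classical}.1. By uniformity, one fixed algorithm with oracle $\jump{m}$ decides from $a,k,i,x$ whether $x\in H_i$. Let $H(i,x)$ and $H^-(i,x)$ be the $\Sigma^0_{m+1}$ formulas saying that it answers yes and no.

Since $(X^*)'\leT\jump{m}$ uniformly, the statement that a given $X^*$-r.e.\ set is infinite is expressed by a $\Pi^0_{m+1}$ formula. For $\Delta^0_{n+1}$ colorings let $B(i)$ be the $\Pi^0_{m+1}$ formula ``$g^{-1}(i)$ is infinite''. For $\Sigma^0_{n+1}$ colorings suppose that $g\geq i$ is r.e.\ in $X^*$, the other case being symmetric. Let $B(i)$ be the $\Sigma^0_{m+2}$ formula ``$\{x\mid g(x)\geq i\}$ is infinite and $\{x\mid g(x)\geq i+1\}$ is finite''. In either case $\PA$ proves, from $\Col$,
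\begin{equation}\label{eq:color}
\exists i<k\ B(i),
\end{equation}
and, from $\Col$ and $i<k$,
\begin{gather*}
B(i)\to\forall x\,\exists y>x\ H(i,y),\\
u_1<\dots<u_r\wedge H(i,u_1)\wedge\dots\wedge H(i,u_r)\to(u_1,\dots,u_r)\mbox{ has color }i,\\
H(i,x)\vee H^-(i,x),\qquad H(i,x)\wedge H^-(i,x)\to\bot.
\end{gather*}
These last four statements have prenex hypotheses and $\Pi^0_{m+2}$ conclusions. By Theorem \ref{thm:cons} they hold in $\HA+\EM_m$, hence in both of our theories. For $\Delta^0_{n+1}$ colorings, \eqref{eq:color} follows from $\LLPO{m+1}$ by Lemma \ref{lem:choice}. For $\Sigma^0_{n+1}$ colorings, \eqref{eq:color} is $\Sigma^0_{m+2}$, so it follows from $\EM_{m+1}$ by Theorem \ref{thm:cons}. Together these statements give $\exists i<k\ \Hom(H(i,\cdot),i)$.
\end{proof}

For the converses we trade one quantifier of the coloring for one entry of the tuple. The classical forms of the next two lemmas are in \cite{Jockusch} and \cite[Section 2]{HJ99}. What matters here is how much Excluded Middle they use. In both, $j,t\geq0$ are arbitrary and there are two colors.

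\begin{lemma}\label{lem:limit}
For every $\Sigma^0_{j+2}$ formula $G$ there is a $\Sigma^0_{j+1}$ formula $G^*$ such that $\HA+\EM_{j+1}$ proves the following. $G^*$ defines a coloring of $[\NN]^{t+1}$. If $G$ defines a coloring of $[\NN]^t$, then $\Hom(Y,i)$ for $G^*$ implies $\Hom(Y,i)$ for $G$, for any predicate $Y$.
\end{lemma}
\begin{proof}
Write $G(u,i)$ as $\exists w\,\forall z\,\theta(u,i,w,z)$ with $\theta\in\Sigma^0_j$. Give $(u,s)$ the parity of the least number $2w+i\leq s$, with $i<2$, such that $\forall z\leq s\ \theta(u,i,w,z)$. If there is none, give it color $0$. By $\EM_j$ this is a coloring with a $\Sigma^0_{j+1}$ graph $G^*$. It is primitive recursive if $j=0$.

Suppose that $G$ defines a coloring and $u\in[Y]^t$. By $\EM_{j+1}$ there is a least number $2w+i_0$ with $\forall z\,\theta(u,i_0,w,z)$, and each smaller number has a counterexample $z$. Then $G(u,i_0)$ holds, and $(u,s)$ has color $i_0$ for all large $s$. Taking such an $s$ in $Y$, we get $i_0=i$.
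\end{proof}

\begin{lemma}\label{lem:limitsigma}
For every $\Sigma^0_{j+2}$ coloring $P$ of $[\NN]^t$ there is a $\Sigma^0_{j+1}$ coloring $P^*$ of $[\NN]^{t+1}$ such that, in $\HA+\EM_{j+1}$, $\Hom(Y,i)$ for $P^*$ implies $\Hom(Y,1-i)$ for $P$.
\end{lemma}
\begin{proof}
Let $u$ have color $1$ when $\exists w\,p(u,w)$, where $p\in\Pi^0_{j+1}$. Give $(u,s)$ color $1$ when $\forall w\leq s\ p^\bot(u,w)$. Assume $\Hom(Y,i)$ for this coloring, and let $u\in[Y]^t$. If $i=1$, then for each $w$ we find $s\in Y$ above $w$ and $u$, and obtain $p^\bot(u,w)$. So $u$ has color $0$. If $i=0$, take any $s\in Y$ above $u$. Then $\neg\forall w\leq s\ p^\bot(u,w)$. By $\EM_{j+1}$, a bounded search finds $w$ with $p(u,w)$, so $u$ has color $1$.
\end{proof}

The next lemma is a converse to the derivation of the Pigeonhole Principle in \cite{BS17}.

\begin{lemma}\label{lem:pigeon}
If $T$ proves $\EM_j$ and $\RT^1_2(\Delta^0_{j+1})$, then $T$ proves $\LLPO{j+2}$.
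\end{lemma}
\begin{proof}
Let $P(x)$ be $\exists w\,p(x,w)$ and $Q(x)$ be $\exists w\,q(x,w)$, with $p,q\in\Pi^0_j$. Let $\ell_P(s)$ be the largest $l\leq s$ such that $\forall x<l\ \exists w\leq s\ p(x,w)$, and define $\ell_Q$ likewise. Give $s$ color $0$ if $\ell_P(s)\geq\ell_Q(s)$, and color $1$ otherwise. By $\EM_j$ this is a $\Delta^0_{j+1}$ coloring, primitive recursive if $j=0$.

Assume $\forall x,x'\,(P(x)\vee Q(x'))$ and fix $l$. Induction gives $P(x)\vee\forall x'<l\ Q(x')$ for each $x$, and a second induction gives $\forall x<l\ P(x)\vee\forall x'<l\ Q(x')$. Bounding the finitely many witnesses, we see that $\max(\ell_P(s),\ell_Q(s))\geq l$ for all large $s$. So if there are infinitely many $s$ of color $0$, then $\ell_P$ is unbounded and $\forall x\,P(x)$ holds. If there are infinitely many of color $1$, then $\forall x\,Q(x)$ holds.
\end{proof}

\begin{theorem}\label{thm:lower}
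If $T$ proves $\RT^r_2(\Delta^0_{n+1})$, then $T$ proves $\LLPO{m+1}$. If $T$ proves $\RT^r_2(\Sigma^0_{n+1})$, then $T$ proves $\EM_{m+1}$.
\end{theorem}
\begin{proof}
For the first claim we show, by induction on $j<m$, that $T$ proves $\LLPO{j+2}$. By the induction hypothesis and \eqref{chain}, $T$ proves $\EM_j$. By Lemma \ref{lem:pigeon} it is enough to obtain $\RT^1_2(\Delta^0_{j+1})$. This is immediate if $j\leq n$. If $j>n$, we have $\RT^{j-n+1}_2(\Delta^0_{n+1})$ because $j-n+1\leq r$. We then apply Lemma \ref{lem:limit} $j-n$ times, which needs only $\EM_j$.

For the second claim, the first one already gives $\EM_m$. We may therefore apply Lemma \ref{lem:limitsigma} $r$ times, and reach Ramsey's Theorem for $\Sigma^0_{m+1}$ colorings of $0$-tuples. This says that the empty tuple has color $1$ or color $0$, which is $\EM_{m+1}$.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} prove parts 1 and 2 of Theorem \ref{main}.

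\section{Homogeneous sets of least complexity}\label{sec:least}

From now on $r\geq2$. Recall that $(Y_e)_{e\in\NN}$ lists the $\Pi^0_m$ sets. The lower bound in part 3 rests on the following classical result.

\begin{theorem}\label{thm:bound}
For every $\Pi^0_{m+1}$ formula $\psi(a,w)$ there is a family of $\Delta^0_{n+1}$ colorings of $[\NN]^r$ in two colors such that $\PA$ proves $\Col$ and
\begin{equation}\label{eq:bound}
i<2\wedge\Hom(Y_e,i)\wedge\psi(a,w)\to\exists w'<e\ \psi(a,w').
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:bound}}

We reason in $\mathrm{ACA}_0$, uniformly in $a$. If $w$ is the least witness of $\psi$, we must defeat $Y_0,\dots,Y_w$. We cannot recognize $w$, so we run one diagonalization for each guess, and we have to keep them from interfering with one another.

A single diagonalization uses the following finite lemma. It is a variant of the lemma on ``trains'' of Igusa and Towsner \cite[Section 3]{IT}, and the backward greedy argument is the one they use.

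\begin{lemma}\label{lem:windows}
Let $J$ be a finite linear order and $q\geq1$. For each $\rho<q$ let $\mathcal C_\rho$ be a family of subsets of $J$ which is linearly ordered by inclusion. Call a \emph{$\rho$-window} the set of the first $q$ elements of a member of $\mathcal C_\rho$ of size at least $q$. Then there are pairwise disjoint sets $M_0,\dots,M_{q-1}\subseteq J$ such that $M_\rho$ meets every $\rho$-window.
\end{lemma}
\begin{proof}
Let $V,V'$ be $\rho$-windows with $\max V\leq\max V'$, taken from $C,C'\in\mathcal C_\rho$. We observe that every $x\in V'$ with $x\leq\max V$ belongs to $V$. This is clear if $C'\subseteq C$. If $C\subseteq C'$, then $\max V'\leq\max V$, so the maxima agree and $V=V'$.

Start with all $M_\rho$ empty. Treat the pairs $(\rho,V)$, where $V$ is a $\rho$-window, in order of non-increasing $\max V$. We maintain that, when $(\rho,V)$ is reached, each $M_{\rho'}$ has at most one element $\leq\max V$. If $M_\rho$ has such an element, it was taken from an earlier $\rho$-window. By the observation it lies in $V$, and we do nothing. Otherwise at most $q-1$ elements of $V$ are in use, and we add an unused one to $M_\rho$. The invariant is preserved.
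\end{proof}

Put $Z=\jump{m-1}$. By Post's Theorem the sets $Y_e$ are uniformly $\Pi^0_1(Z)$, and $\psi$ is $\Pi^0_2(Z)$. A family of finite sets is \emph{$2$-colorable} if some $\tau:\NN\to2$ takes both values on each of its members.

\begin{proposition}\label{prop:family}
There is a $Z$-r.e.\ family $\FF$ of finite sets with these properties.
\begin{itemize}
\item[{\normalfont(a)}] If $w$ is the least number with $\psi(w)$, if $e\leq w$ and if $Y_e$ is infinite, then $Y_e$ includes a member of $\FF$.
\item[{\normalfont(b)}] Every finite subfamily of $\FF$ is $2$-colorable.
\end{itemize}
\end{proposition}
\begin{proof}
Write $Y_e=\bigcap_sY_{e,s}$, with $Y_{e,s}$ uniformly $Z$-recursive and decreasing in $s$. Write $\psi(w)$ as $\forall x\,\exists y\,\theta(w,x,y)$ with $\theta$ recursive in $Z$. Enumerate without repetitions the infinite $Z$-r.e.\ set
\[\{(w,x)\mid\forall x'<x\ \exists y\ \theta(w,x',y)\},\]
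and let $t(z)$ be the first component of the $z$-th pair enumerated. Then $t\leT Z$, and $t$ takes the value $w$ infinitely often exactly when $\psi(w)$ holds.

Call $z$ a \emph{$w$-cut} if $z=0$ or $t(z)<w$. A \emph{$w$-block} is an interval that starts at a $w$-cut and ends just before the next one; it is infinite if there is no next one. Every $w$-block is a union of $(w+1)$-blocks.

Let $B$ be a $w$-block, let $e\leq w$ and $s\in\NN$, and put $q=2w+2$. Let $I_1<\dots<I_q$ be the first $q$ among the $(w+1)$-blocks in $B$ that meet $Y_{e,s}$. If these exist and are finite, put into $\FF$ the set
\[F(w,B,e,s)=Y_{e,s}\cap(I_1\cup\dots\cup I_q).\]
We say that this set has \emph{level} $w$. Naming $B$ by its first element, we can enumerate $\FF$ with oracle $Z$.

(a) For the least witness $w$ there are finitely many $w$-cuts and infinitely many $(w+1)$-cuts. So the last $w$-block $B$ is cofinite, and it is divided into finite $(w+1)$-blocks. The infinite set $Y_e$ meets infinitely many of them. Let $I$ be the $q$-th one that it meets, and choose $s$ so that $Y_{e,s}$ and $Y_e$ agree up to $\max I$. Then $F(w,B,e,s)$ is defined and included in $Y_e$.

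(b) Fix $N$. It suffices to color the sets $F(w,B,e,s)$ with $w<N$, $s\leq N$ and $I_q\subseteq[0,N)$, and we consider only those. By downward induction we define $\tau_N,\dots,\tau_0:\NN\to2$ so that $\tau_w$ takes both values on each set of level $\geq w$. Let $\tau_N$ be constant.

We obtain $\tau_w$ from $\tau_{w+1}$ by exchanging the two colors throughout some of the $(w+1)$-blocks. A set of level greater than $w$ lies inside a single $(w+1)$-block, so it keeps both colors whichever blocks we choose. The blocks are chosen separately in each $w$-block $B$.

Let $J$ be the ordered set of the $(w+1)$-blocks included in $B\cap[0,N)$. It is an initial segment of the $(w+1)$-blocks of $B$. For $e\leq w$ and $i<2$, let $\mathcal C_{2e+i}$ consist of the sets
\[\{I\in J\mid I\cap Y_{e,s}\neq\emptyset\},\qquad s\leq N.\]
Lemma \ref{lem:windows}, with $q=2w+2$, gives disjoint sets $M_{2e+i}\subseteq J$. For each $I\in M_{2e+i}$ that meets $Y_{e,0}$, pick $y_I$ in the last nonempty term of
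\[I\cap Y_{e,0}\supseteq I\cap Y_{e,1}\supseteq\dots\supseteq I\cap Y_{e,N}.\]
Exchange the colors on $I$ if $\tau_{w+1}(y_I)\neq i$. Since the sets $M_{2e+i}$ are disjoint, there are no conflicts, and $\tau_w(y_I)=i$.

Now consider $F=F(w,B,e,s)$ and $i<2$. The blocks $I_1,\dots,I_q$ that define $F$ form a $(2e+i)$-window, so one of them, say $I$, is in $M_{2e+i}$. Since $I$ meets $Y_{e,s}$, we have $y_I\in I\cap Y_{e,s}\subseteq F$. Thus $\tau_w$ takes the value $i$ on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Write $\FF=\bigcup_j\FF_j$ for a $Z$-recursive sequence of finite families. By the Limit Lemma, $\FF_j=\lim_s\FF_{j,s}$ for finite families $\FF_{j,s}$ computed by $\jump{m-2}$. Given $s$, take the largest $l\leq s$ such that $\bigcup_{j<l}\FF_{j,s}$ is $2$-colorable, and let $\sigma_s$ be the first coloring with finite support that shows this. Define $c(x,s)=\sigma_s(x)$ for $x<s$. This is a $\Delta^0_{m-1}$ coloring of pairs.

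Let $F\in\FF$. By Proposition \ref{prop:family}(b), $\sigma_s$ takes both values on $F$ for all large $s$. Hence no infinite homogeneous set for $c$ includes $F$. By Proposition \ref{prop:family}(a), if $w$ is the least witness of $\psi$ and $Y_e$ is infinite and homogeneous for $c$, then $w<e$.

Finally, $r-2$ applications of Lemma \ref{lem:limit} turn $c$ into a $\Delta^0_{n+1}$ coloring of $r$-tuples whose infinite homogeneous sets are all homogeneous for $c$.
\end{proof}

\subsection{The strength of Jockusch's Theorem}

\begin{proof}[Proof of Theorem \ref{main}.3]
Under $\EM_m$, ``$u$ has color $i$'' is $\Sigma^0_m$ for both kinds of colorings, because $n+2\leq m$. So $\Hom(Y_e,i)$ is equivalent to a $\Pi^0_{m+2}$ formula.

By Theorem \ref{thm:classical}.2 with $X=\jump{n}$, $\PA$ proves $\Col\to\exists e\,\exists i<k\ \Hom(Y_e,i)$. The conclusion is $\Sigma^0_{m+3}$, hence $\Pi^0_{m+4}$. By Theorem \ref{thm:cons} the implication is provable in $\HA+\EM_{m+2}$.

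Conversely, let $T$ prove $\JT^r_2(\Delta^0_{n+1})$. By Theorem \ref{thm:lower}, $T$ proves $\LLPO{m+1}$ and $\EM_m$. Given $\psi\in\Pi^0_{m+1}$, take the colorings of Theorem \ref{thm:bound}. Then $T$ proves $\Col$ by Theorem \ref{thm:cons}. It proves \eqref{eq:bound} by Lemma \ref{lem:choice}, with $e$ as the bound. Applying $\JT$, we get
\[T\vdash\forall a\,\exists e\,\big(\exists w\,\psi(a,w)\leftrightarrow\exists w<e\ \psi(a,w)\big).\]
So $\exists w\,\psi$ is decidable in $T$ whenever $\psi$ is. For $\psi\in\Pi^0_m$, which is decidable by $\EM_m$, this gives $\EM_{m+1}$. Now every $\psi\in\Pi^0_{m+1}$ is decidable, and the same formula gives $\EM_{m+2}$.
\end{proof}

The construction has a consequence in classical recursion theory.

\begin{corollary}\label{cor:degree}
For $r\geq2$ and any oracle $X$, the following are equivalent.
\begin{enumerate}
\item $\jump{r+2}\leT X$.
\item From any index of a recursive $2$-coloring of $[\NN]^r$, $X$ computes a $\Pi^0_r$ index of an infinite homogeneous set.
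\item From any index of a recursive $2$-coloring of $[\NN]^r$, $X$ computes an upper bound for some $\Pi^0_r$ index of an infinite homogeneous set.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $n=0$. Since $\Hom(Y_e,i)$ is $\Pi^0_{r+2}$, the oracle $\jump{r+2}$ can search for $e$ and $i$. Thus 1 implies 2, and clearly 2 implies 3. Assume 3. By Theorem \ref{thm:bound}, for each $\psi\in\Pi^0_{r+1}$ the oracle $X$ computes from $a$ a bound on the least witness of $\psi(a,\cdot)$, if there is one. So for $j\leq r+1$, if $X$ computes $\jump{j}$ then it computes $\jump{j+1}$. Induction on $j$ gives 1.
\end{proof}

The oracle $\emptyset'$ can bound a finite r.e.\ set, so the theorem of Igusa and Towsner \cite{IT} follows from the case $r=2$, $X=\emptyset'$. The corollary shows that $\emptyset''$ and $\emptyset'''$ fail as well.

\section{Conclusion}

\paragraph{The price of a simpler homogeneous set.}
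For $r\geq2$ the classification covers every arithmetical bound on the homogeneous set. If we ask for a $\Sigma^0_m$ set or a simpler one, the statement is false, by relativizing \cite[Theorem 5.1]{Jockusch}. If we ask for a $\Pi^0_m$ set, its strength is $\EM_{m+2}$. If we allow $\Delta^0_{m+1}$ sets or any larger class, its strength is $\LLPO{m+1}$ or $\EM_{m+1}$, according to the kind of coloring. The hypothesis $r\geq2$ in part 3 is necessary, since for $r=1$ the color classes of a $\Delta^0_{n+1}$ coloring are already $\Pi^0_m$.

\paragraph{A single sentence in place of a schema.}
Berardi and Steila also suggest stating Ramsey's Theorem as one sentence, in $\HA$ with function variables and the description axiom $\forall x\,\exists!y\,A(x,y)\to\exists f\,\forall x\,A(x,f(x))$. Consider the sentence saying that each recursive coloring of $[\NN]^r$ has an infinite homogeneous set enumerated by a function. It is equivalent to $\LLPO{r+1}$, as they expected for pairs. Indeed, the set in Theorem \ref{thm:upper} is decidable, so description provides its enumeration, and the proof of Theorem \ref{thm:lower} never uses the form of the homogeneous predicate. If the coloring ranges over all functions, the sentence is much stronger. Description turns every $\Delta^0_{n+1}$ coloring into a function, so Theorem \ref{thm:lower} yields $\EM_j$ for every $j$.

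\paragraph{Further works.}
We have not treated the weakenings of Ramsey's Theorem in which the infinite set may use several colors, such as the Thin Set Theorem. Our lower bounds climb the hierarchy by extracting Excluded Middle at each level, and we do not know whether this is possible for those principles.

\end{document}
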